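\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\BO}{\mathbb{B}_{\mathcal{O}}}
\newcommand{\BH}{\mathbb{B}_{\mathcal{O}}^{\rm hom}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Connected Components of Homogeneous Border Basis Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kreuzer and Robbiano showed that a homogeneous border basis can be
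deformed homogeneously to its border term ideal if the order ideal has
a maxdeg border. We prove that, without this hypothesis, the statement
fails as badly as B\'ezout's theorem permits. In characteristic zero,
for every $n\ge 4$ and a suitable fixed positive grading on
$n$ indeterminates, the largest number of connected components of the
homogeneous border basis scheme of an order ideal of degree at most~$s$
is $\exp\Theta(s^{2n-2})$. This follows from a global universality
theorem which holds over every field: up to a homogeneous space, the
scheme of $k$-dimensional representations of any finitely presented ring
is open and closed in the homogeneous border basis scheme of an order
ideal of degree $O(k^{1/(n-1)})$. As an application, the total Betti
number of a full border basis scheme of length~$\mu$ can exceed
$\exp(c\,\mu^{2-2/n})$.
\end{abstract}

\maketitle

\section{Introduction}

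Let $P=K[x_1,\dots,x_n]$ be a polynomial ring over a field~$K$, and let
$\OO=\{t_1,\dots,t_\mu\}$ be an order ideal of terms with border
$\partial\OO=\{b_1,\dots,b_\nu\}$. If $\OO$ is a vector space basis
of~$P/I$, the ideal~$I$ is generated by unique polynomials
$b_j-\sum_i c_{ij}t_i$, its {\it $\OO$-border basis}. The
coefficients~$c_{ij}$ are coordinates on the {\it border basis
scheme}~$\BO$, an affine open subscheme of the Hilbert scheme of points.
Its origin is the border term ideal $\BT_\OO=(b_1,\dots,b_\nu)$.

In~\cite{KR}, Kreuzer and Robbiano asked whether every border basis can
be deformed to~$\BT_\OO$, in the way a Gr\"obner basis is deformed to its
leading term ideal. Their method has two steps. One grades~$P$ by a row
$W=(w_1\;\cdots\;w_n)$ of positive integers and passes to degree forms.
Then one moves to the origin inside the {\it homogeneous border basis
scheme}~$\BH$. Both steps work if $\OO$ has a maxdeg border, i.e.\ if
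$\deg_W(t_i)\le\deg_W(b_j)$ for all $i,j$. The following is known.

\begin{enumerate}
\item[(1)] In the maxdeg case, $\BH$ is an affine space
(\cite{KR}, Thm.~5.3) and $\BO$ is connected (see~\cite{KR2}, and
\cite{Le}, Sect.~11, for a related criterion). The general connectedness
problem was posed formally in~\cite{Ro} and is recorded as open
in~\cite{KR2}.

\item[(2)] The scheme $\BH$ is open in a multigraded Hilbert scheme in the
sense of~\cite{HS}. For $n=2$ it is therefore smooth and irreducible
(see~\cite{Ev} and~\cite{MS}).

\item[(3)] Multigraded Hilbert schemes can be disconnected
(see~\cite{Sa} and~\cite{CR}). For a positive grading, however, each of
their connected components contains a monomial ideal, whereas $\BH$
contains only one.

\item[(4)] Locally, graded Hilbert schemes of points have arbitrary
singularities (see~\cite{Er}, which builds on~\cite{Va}). Up to
retraction, so does the Hilbert scheme of points of~$\mathbb A^{16}$
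(see~\cite{Je}).
\end{enumerate}

Here we determine how badly the second step can fail. Let us call the
largest standard degree of a term in~$\OO$ the {\it degree} of~$\OO$.
If it is at most~$s$, then $\BH$ is defined by quadrics in
$O(s^{2n-2})$ indeterminates, and B\'ezout's theorem bounds the number of
its irreducible components by $\exp O(s^{2n-2})$ (see
Proposition~\ref{upper}). Our main result, Theorem~\ref{main}, says that
in characteristic zero, for every $n\ge4$ and a suitable~$W$, this order
of growth is attained even by the number of {\it connected} components.
All of them but one consist of border bases which no connected family of
homogeneous $\OO$-border bases joins to~$\BT_\OO$.

Local universality statements such as~(4) say nothing about
connectedness, because one has to control all limits which exist in the
affine chart. In Section~\ref{sec:conf} we therefore realize
configurations of subspaces as subschemes of~$\BH$ which are both open
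and closed (see Proposition~\ref{conf}). The key point is that certain
large coordinate subspaces can be made rigid. In Section~\ref{sec:univ}
we use them as a reference frame for a matrix version of von Staudt's
constructions, and we replace the usual open condition that a matrix be
invertible by an idempotent equation. The result is
Theorem~\ref{universal}, which embeds the representation schemes of an
arbitrary finitely presented ring. The use of von Staudt's constructions
in universality theorems goes back to Mn\"ev (see~\cite{LV}). The closest
precedent known to us for encoding incidences in four indeterminates is
Schmiermann's work~\cite{Sc} on torus fixed loci of Quot schemes.

In Section~\ref{sec:ring} we construct one finitely presented ring which
has at least $2^{k^2/6}$ isolated classes of representations in every
dimension $k\ge2$. The idea is to read Strassen's degeneration of matrix
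multiplication to independent scalar products (see~\cite{St})
$3$-adically. Section~\ref{sec:count} combines these results and derives
a lower bound for the cohomology of the full scheme~$\BO$ (see
Corollary~\ref{betti}).

Let us also say what is not proved. Our gradings are specially chosen,
and we do not treat the standard grading or the case $n=3$. Nor do we
decide whether the components we construct can be joined by inhomogeneous
deformations inside~$\BO$.

\begin{flushright}
\small\it You can't get there from here.\\
\rm (New England saying)
\end{flushright}

\section{Homogeneous Border Bases and Graphs}\label{sec:graphs}

Let $P=\bigoplus_j P_j$ be graded by a row~$W$ of positive integers.
From now on, the degree of a {\it term} means its $W$-degree. The scheme
$\BO$ is defined by the entries of the commutators of the generic
multiplication matrices, and these entries have degree at most two in
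the~$c_{ij}$. The subscheme $\BH$ is obtained by setting $c_{ij}=0$
whenever $\deg_W(t_i)\ne\deg_W(b_j)$.

We describe schemes through their points with values in a commutative
$K$-algebra~$R$. The $R$-span of a set of terms~$S$ is denoted
by~$\spn S$.

\begin{definition}
Let $S$ be a set of terms of degree~$j$. An $R$-submodule
$V\subseteq R\otimes P_j$ is called a {\it graph over~$S$} if it is a
complement of the span of the remaining terms of degree~$j$.
\end{definition}

Thus $V$ is the graph of a linear map from $\spn S$ to the span of the
remaining terms, and the graphs over~$S$ form an affine space.

\begin{remark}\label{graphs}
The following facts will be used throughout.
\begin{enumerate}
\item[a)] If $V\subseteq V'$ are graphs over the same set, then $V=V'$.
\item[b)] If $V$ is a graph over~$S$ and $t$ is a term, then $tV$ is a
graph over~$tS$.
\item[c)] By~\cite{KR}, Thm.~3.4, the $R$-points of $\BH$ are the
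homogeneous ideals $I\subseteq R\otimes P$ for which $\OO$ is an
$R$-basis of the quotient. Let $J_j$ be the set of terms of degree~$j$
outside~$\OO$. Then an $R$-point is a family of graphs $I_j$ over~$J_j$
with $x_iI_j\subseteq I_{j+w_i}$ for all $i,j$. The origin is given by
$I_j=\spn{J_j}$.
\end{enumerate}
\end{remark}

\begin{proposition}{\bf (The B\'ezout Bound)}\label{upper}\\
If $\OO$ has degree at most~$s$, then for every~$W$ the scheme $\BH$ has
at most $2^{\,n(s+1)^{2n-2}}$ irreducible components.
\end{proposition}

\begin{proof}
A border term in $x_i\OO$ is determined by the exponents of the
indeterminates other than~$x_i$. Hence $\nu\le n(s+1)^{n-1}$. A term of
given $W$-degree is determined by its first $n-1$ exponents, so $\OO$
contains at most $(s+1)^{n-1}$ terms of each degree. Thus $\BH$ is defined
by polynomials of degree at most two in $q\le n(s+1)^{2n-2}$
indeterminates. By the B\'ezout inequality, such a scheme has at most
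$2^q$ irreducible components, regardless of the number of equations
(see~\cite{HeS}, Prop.~2.3).
\end{proof}

\section{Configurations of Graphs}\label{sec:conf}

From here on we assume $n\ge4$. Given an integer $m\ge1$, we put
$$
r=m+1,\qquad N=2r(r+1),\qquad M=r(r+1)N(N+1),
$$
and we grade $P$ by
$$
W_m=\bigl(\,rN,\ (r+1)N,\ r(N+1),\ (r+1)(N+1),\ M,\ \dots,\ M\,\bigr).
$$
The terms $X_1=x_1^{r+1}$ and $X_2=x_2^r$ both have degree $M/(N+1)$.
The terms $X_3=x_3^{r+1}$ and $X_4=x_4^r$ both have degree $M/N$. For a
term $t=x_1^{e_1}\cdots x_n^{e_n}$ we let
$$
\ell_1(t)=\Bigl\lfloor\frac{e_1}{r+1}\Bigr\rfloor+
\Bigl\lfloor\frac{e_2}{r}\Bigr\rfloor,\qquad
\ell_2(t)=\Bigl\lfloor\frac{e_3}{r+1}\Bigr\rfloor+
\Bigl\lfloor\frac{e_4}{r}\Bigr\rfloor .
$$

\begin{definition}
\begin{enumerate}
\item[a)] A {\it pattern} of size~$m$ consists of a reflexive relation
$\preceq$ on the set of {\it vertices} $\{1,\dots,m\}$ and of two disjoint
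sets of vertices $A_1,A_2$, whose elements are called {\it anchors}.

\item[b)] A {\it labeling} of degree~$\delta$ assigns to each vertex~$v$
a set $S_v$ of terms of degree~$\delta$. We require that
$S_u\subseteq S_v$ for $u\preceq v$, and that for $v\in A_i$ there is an
integer $c_v$ with
$S_v=\{t\mid \deg_W(t)=\delta,\ \ell_i(t)\ge c_v\}$.

\item[c)] The {\it configuration scheme} $\Conf(S)$ parametrizes the
tuples $(V_1,\dots,V_m)$ in which $V_v$ is a graph over~$S_v$, such that
$V_u\subseteq V_v$ for $u\preceq v$ and $V_v=\spn{S_v}$ for every
anchor~$v$.
\end{enumerate}
\end{definition}

The only conditions which an ideal imposes on its homogeneous components
are inclusions. The next lemma allows us to obtain the equalities
$V_v=\spn{S_v}$ from inclusions.

\begin{lemma}{\bf (Rigidity of Anchors)}\label{anchor}\\
Let $S=\{t\mid\deg_W(t)=\delta,\ \ell_2(t)\ge c\}$, let $p$ be a term
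in $x_1,x_2$, and let $S'=pX_3S\cup pX_4S$. Let $Z$ be the scheme of
pairs $(V,V')$ of graphs over $S$ and~$S'$ with
$pX_3V+pX_4V\subseteq V'$. Then $(\spn S,\spn{S'})$ is a reduced isolated
point of~$Z$. The same holds with the roles of $(x_1,x_2)$ and
$(x_3,x_4)$ interchanged.
\end{lemma}

\begin{proof}
We show that the tangent space is zero. A tangent vector is a pair of
linear maps $\varphi$ on $\spn S$ and $\psi$ on $\spn{S'}$, with values in
the spans of the respective remaining terms. We have
$\ell_2(pX_it)=\ell_2(t)+1$ for $i=3,4$. Hence $t\notin S$ implies
$pX_it\notin S'$, and the inclusion means that
$$
\psi(pX_it)=pX_i\,\varphi(t)\qquad\hbox{for $t\in S$ and $i=3,4$.}
$$
The set $S$ is a union of strings $u_i=uX_3^iX_4^{b-i}$, $0\le i\le b$,
where $\ell_2(u)=0$ and $b\ge c$. From $X_3u_i=X_4u_{i+1}$ we get
$X_3\varphi(u_i)=X_4\varphi(u_{i+1})$, and so
$X_3^b\varphi(u_0)=X_4^b\varphi(u_b)$. Therefore every term in the
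support of $\varphi(u_0)$ is divisible by $X_4^b$ and lies in~$S$. This
forces $\varphi(u_0)=0$, and then $\varphi(u_i)=0$ for all~$i$. Thus
$\varphi=0$ and $\psi=0$.
\end{proof}

Let a pattern be given. With each vertex~$v$ we associate two
{\it markers}
$$
p_v=x_1^vx_2^{r-v}\qquad\hbox{and}\qquad q_v=x_3^vx_4^{r-v}.
$$
The exponents $v$ and $r-v$ lie between $1$ and $r-1$. The following
terms are called {\it targets}:
$$
p_uq_v\ \ (u\preceq v),\qquad
q_vX_1,\ q_vX_2\ \ (v\in A_1),\qquad
p_vX_3,\ p_vX_4\ \ (v\in A_2).
$$
By inspection, no target properly divides another, and the only markers
dividing a target are those displayed in it.

\begin{lemma}\label{targets}
\begin{enumerate}
\item[a)] Every target has degree less than~$M$.
\item[b)] A target $p_uq_v$ is the only term of its degree. Each of the
pairs $\{q_vX_1,q_vX_2\}$ and $\{p_vX_3,p_vX_4\}$ is the set of all terms
of its degree.
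\item[c)] Let $t$ be a proper divisor of a target, and suppose that $t$
is divisible by a marker. Then this marker is unique, and $t$ is the only
term of its degree.
\end{enumerate}
\end{lemma}

\begin{proof}
A term in $x_1,\dots,x_4$ has degree $\lambda N+\lambda'(N+1)$, where
$\lambda=re_1+(r+1)e_2$ and $\lambda'=re_3+(r+1)e_4$. For $p_v$ we have
$\lambda=r(r+1)-v$, and similarly for~$q_v$. So a target has degree at
most $r(r+1)(2N+1)<M$. This proves~a).

A term of the same degree as a target does not involve $x_5,\dots,x_n$,
and it satisfies $\lambda'<2r(r+1)=N$. Its degree is congruent
to~$\lambda'$ modulo~$N$ and hence determines $\lambda'$ and~$\lambda$.
An integer less than $r(r+1)$ has at most one representation
$re+(r+1)e'$ with $e,e'\ge0$, and $r(r+1)$ has exactly two. This
proves~b).

In~c), a divisor of $p_uq_v$ which is divisible by both markers is not
proper, so the marker is unique. Now let $tt''$ be a target, and let
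$t'\ne t$ have the same degree as~$t$. By~b) and symmetry we may assume
$\{tt'',t't''\}=\{p_vX_3,p_vX_4\}$. Then $t''$ divides~$p_v$. Since $p_v$
divides~$t$, we get $t''=1$, a contradiction.
\end{proof}

\begin{proposition}{\bf (Realization of Configurations)}\label{conf}\\
Let a pattern of size~$m$ and a labeling~$S$ of degree~$\delta$ be given.
Then there is an order ideal~$\OO$, consisting of terms of $W_m$-degree
less than $\delta+M$, such that $\Conf(S)$ is isomorphic to an open and
closed subscheme of~$\BH$. The origin of $\BH$ corresponds to the tuple
$(\spn{S_v})_v$.
\end{proposition}

\begin{proof}
We call an integer $j$ {\it visible} if
$j+\deg_W(t')=\delta+\deg_W(z)$ for some term~$t'$ and some target~$z$.
If $j+w_i$ is visible, then so is~$j$. Let $J$ be the monomial ideal
generated by the sets $p_vS_v$ and $q_vS_v$ and by all terms whose degree
is not visible. Let $\OO$ be the set of terms outside~$J$. By
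Lemma~\ref{targets}.a, they have degree less than $\delta+M$.

Let $j$ be visible. Then $J_j$ is the union of the sets $tS_v$, where $t$
has degree $j-\delta$ and is divisible by $p_v$ or~$q_v$. By
Lemma~\ref{targets}.b, every such~$t$ divides a target. Hence exactly one
of the following cases occurs.
\begin{enumerate}
\item[(0)] There is no such~$t$, and $J_j=\emptyset$.
\item[(1)] There is a unique~$t$. It is a proper divisor of a target, it
is divisible by one marker $p_v$ or~$q_v$, and $J_j=tS_v$.
\item[(2)] We have $t=p_uq_v$ with $u\preceq v$, and
$J_j=t(S_u\cup S_v)=tS_v$.
\item[(3)] There are two terms $t,t'$. They are the pair of targets of an
anchor~$v$, and $J_j=tS_v\cup t'S_v$.
\end{enumerate}

Let $I$ be an $R$-point of~$\BH$. Let $U_v$ and $U'_v$ be its components
of degrees $\delta+\deg_W(p_v)$ and $\delta+\deg_W(q_v)$. They are graphs
over $p_vS_v$ and $q_vS_v$. Since $p_vq_v$ is a target,
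Remark~\ref{graphs} shows that $q_vU_v$ and $p_vU'_v$ both equal the
component of~$I$ of their degree. The terms $p_v$ and $q_v$ are coprime.
It follows that $U_v=p_vV_v$ and $U'_v=q_vV_v$ for a unique graph $V_v$
over~$S_v$.

Using the remark again, we find $I_j=tV_v$ in cases (1) and~(2). In
case~(2) we also have $tV_u\subseteq I_j$, i.e.\ $V_u\subseteq V_v$. In
case~(3), the module $V'_v=I_j$ is a graph over $tS_v\cup t'S_v$ which
contains $tV_v+t'V_v$. Finally, $I_j=0$ in case~(0), and
$I_j=R\otimes P_j$ if $j$ is not visible.

Conversely, let graphs $V_v$ and $V'_v$ with these inclusions be given,
and define $I_j$ by the same formulas. We have to check
$x_iI_j\subseteq I_{j+w_i}$ only when $j+w_i$ is visible and $I_j\ne0$.
Then $x_it$ divides a target, so $t$ is not a target and $j$ falls under
case~(1). Thus $x_iI_j=x_itV_v$, and this is contained in $I_{j+w_i}$ by
construction.

So $\BH$ parametrizes the tuples $(V_v,V'_v)$ just described. For each
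anchor~$v$, the pair $(V_v,V'_v)$ defines a morphism from $\BH$ to the
scheme~$Z$ of Lemma~\ref{anchor}. The preimage of the reduced isolated
point found there is an open and closed subscheme. The intersection of
these preimages is $\Conf(S)$.
\end{proof}

\section{The Universality Theorem}\label{sec:univ}

The two kinds of anchors cut the set of terms of degree~$\delta$ from
opposite sides. This gives us large disjoint sets of terms.

\begin{lemma}\label{blocks}
Let $\tau\ge1$ and $\delta=5\tau M$. For $i=1,2,3$, consider the sets of
terms of degree~$\delta$
$$
L_i=\{t\mid \ell_1(t)\ge(2i-2)\tau(N+1)\},\qquad
L'_i=\{t\mid \ell_2(t)\ge(6-2i)\tau N\}.
$$
Then the sets $F_i=L_i\cap L'_i$ are pairwise disjoint, and each has at
least $\binom{\tau+n-1}{n-1}$ elements.
\end{lemma}

\begin{proof}
A term of degree~$\delta$ satisfies
$\ell_1(t)/(N+1)+\ell_2(t)/N\le5\tau$. For $t\in F_i\cap F_j$ with $i<j$,
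the left-hand side would be at least $(2j-2+6-2i)\tau\ge6\tau$.

The terms $Y_1=X_1^{N+1}$, $Y_2=X_2^{N+1}$, $Y_3=X_3^N$, $Y_4=X_4^N$, and
$Y_l=x_l$ for $l\ge5$ all have degree~$M$. The set $F_i$ contains the
product of $Y_1^{(2i-2)\tau}Y_3^{(6-2i)\tau}$ with any product of
$\tau$ factors from $\{Y_1,\dots,Y_n\}$.
\end{proof}

\begin{definition}
A {\it program} is a finite set of {\it arrows}, each having a type
$i\to j$ with distinct $i,j\in\{1,2,3\}$, together with finitely many
equations of the following two kinds.
\begin{enumerate}
\item[a)] $a=0$, where $a$ is an arrow.
\item[b)] $b=b'+a'a$, where $\{i,j,l\}=\{1,2,3\}$, the arrow $a$ has type
$i\to j$, the arrow $a'$ has type $j\to l$, and $b,b'$ have type
$i\to l$.
\end{enumerate}
A {\it solution} assigns a linear map $\spn{F_i}\to\spn{F_j}$ to every
arrow of type $i\to j$ in such a way that the equations hold.
\end{definition}

\begin{proposition}{\bf (Von Staudt Constructions for Graphs)}
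\label{staudt}\\
For every program there is a pattern with the following property. For
each $\tau\ge1$ it has a labeling~$S$ of degree $5\tau M$ such that
$\Conf(S)$ is the scheme of solutions of the program. The tuple
$(\spn{S_v})_v$ corresponds to the zero solution.
\end{proposition}

\begin{proof}
We list the vertices by giving their labels and the inclusions imposed on
them. The list depends only on the program. So it determines~$m$, and
with it the grading in which the labels are taken.

We start with six anchors labeled $L_i$ and~$L'_i$. For each~$i$ we add a
graph over~$F_i$ contained in $\spn{L_i}$ and~$\spn{L'_i}$. By
Remark~\ref{graphs}.a it equals~$\spn{F_i}$. For $i<j$ we add a graph
over $F_i\cup F_j$ containing $\spn{F_i}$ and~$\spn{F_j}$. It equals
$\spn{F_i\cup F_j}$. We write the elements of
$\spn{F_1}\oplus\spn{F_2}\oplus\spn{F_3}$ as $(f_1,f_2,f_3)$.

Let $a$ be an arrow of type $i\to j$, and let $l$ be the third index. We
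add a graph $\Gamma_a$ over~$F_i$ contained in $\spn{F_i\cup F_j}$. This
is the same as a linear map $a\colon\spn{F_i}\to\spn{F_j}$. We also add a
graph $H_a$ over $F_i\cup F_l$ containing $\Gamma_a$ and~$\spn{F_l}$.
Necessarily
$$
H_a=\Gamma_a\oplus\spn{F_l}=\{f_j=af_i\}.
$$
An equation $a=0$ is expressed by $\Gamma_a\subseteq\spn{F_i}$.

For an equation $b=b'+a'a$ we add a graph~$H$ over $F_i\cup F_j$
containing $\Gamma_{b'}$ and~$\Gamma_{a'}$. Then
$H=\{f_l=b'f_i+a'f_j\}$. Finally we add a graph~$Q$ over~$F_i$ contained
in $H_a$, $H_b$, and~$H$. The first two inclusions say that
$Q=\{f_j=af_i,\ f_l=bf_i\}$. The third is then equivalent to $b=b'+a'a$.

For every inclusion imposed, the corresponding labels are included in one
another. Hence we have defined a labeling.
\end{proof}

Let $\Lambda=\mathbb Z\langle T_1,\dots,T_g\rangle/(\rho_1,\dots,\rho_h)$
be a finitely presented ring, not necessarily commutative. We denote by
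$\Rep_k(\Lambda)$ the affine $K$-scheme of $g$-tuples of $k\times k$
matrices which satisfy the relations. The group $\GL_k$ acts on it by
conjugation.

\begin{theorem}{\bf (Universality)}\label{universal}\\
Let $K$ be a field, let $n\ge4$, and let $\Lambda$ be a finitely presented
ring. There are a row~$W$ of positive integers and a constant~$C$,
depending only on $n$ and~$\Lambda$, such that for every $k\ge1$ there is
an order ideal~$\OO$ with the following properties.
\begin{enumerate}
\item[a)] The degree of $\OO$ is at most $Ck^{1/(n-1)}$.
\item[b)] The scheme $\BH$ has an open and closed subscheme which does
not contain the origin and is isomorphic to the associated bundle
$G\times^H\Rep_k(\Lambda)$. Here
$$
G=\prod_{i=1}^3\GL_{k_i}\ \supseteq\
H=\GL_k\times\prod_{i=1}^3\GL_{k_i-k}
$$
for certain $k_i\ge k$, and $H$ acts through its first factor.
\item[c)] The connected components of this subscheme correspond
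bijectively to those of $\Rep_k(\Lambda)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take arrows $\alpha,a_1,\dots,a_g$ of type $1\to2$, an arrow $\beta$ of
type $2\to3$, and an arrow $\gamma$ of type $3\to1$. We impose the
equations
\begin{gather}
\alpha\gamma\beta\alpha=\alpha,\qquad
\beta\alpha\gamma\beta=\beta,\qquad
\gamma\beta\alpha\gamma=\gamma,\label{eq:idem}\\
a_q\gamma\beta\alpha=a_q,\qquad \alpha\gamma\beta a_q=a_q
\qquad(1\le q\le g),\label{eq:corner}\\
\alpha\cdot\rho_q(\gamma\beta a_1,\dots,\gamma\beta a_g)=0
\qquad(1\le q\le h).\label{eq:rel}
\end{gather}

First we turn this system into a program. We add a zero arrow of each
type. A path of length at least two from $i$ to $l\ne i$ in the cycle
$1\to2\to3\to1$ passes through the third index~$j$. So it is a product of
two shorter paths of types $i\to j$ and $j\to l$. By induction on the
length, each path we need is computed by an auxiliary arrow, using
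equations $b=0+a'a$. This takes care of \eqref{eq:idem}
and~\eqref{eq:corner}. In~\eqref{eq:rel} we replace the path~$\alpha$
coming from the constant term by $\alpha\gamma\beta\alpha$, move the
negative summands to the right, and add $\alpha\gamma\beta\alpha$ to both
sides. Both sides are now non-empty sums of paths of length at least two.
We compute their partial sums by equations $b=b'+a'a$ and use the same
arrow for the two totals. All auxiliary arrows are polynomial functions
of the original ones, so the scheme of solutions is unchanged.

Proposition~\ref{staudt} yields a pattern of some size~$m$. We let
$W=W_m$ and $\tau=\lceil((n-1)!\,k)^{1/(n-1)}\rceil$. Then
$k_i=\#F_i\ge k$ by Lemma~\ref{blocks}. By Proposition~\ref{conf}, the
scheme of solutions of \eqref{eq:idem}--\eqref{eq:rel} is open and closed
in~$\BH$ for an order ideal~$\OO$ of degree less than $6\tau M$. This
gives~a).

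By~\eqref{eq:idem}, the endomorphisms
$\varepsilon_1=\gamma\beta\alpha$, $\varepsilon_2=\alpha\gamma\beta$, and
$\varepsilon_3=\beta\alpha\gamma$ are idempotent. The rank of an
idempotent is locally constant. Hence the solutions for which
$\varepsilon_1$ has rank~$k$ form an open and closed
subscheme~$\mathcal Y$. It does not contain the origin, where all arrows
are zero.

Let $\Omega$ be the scheme of triples $(\alpha,\beta,\gamma)$ which
satisfy~\eqref{eq:idem} and for which $\varepsilon_1$ has rank~$k$. The
maps $\alpha,\beta,\gamma$ vanish on the kernels of
$\varepsilon_1,\varepsilon_2,\varepsilon_3$, respectively, and they induce
isomorphisms between the images whose cyclic composite is the identity.
Zariski locally we can choose bases of the three kernels and of the image
of~$\varepsilon_1$, and transport the last one by $\alpha$ and~$\beta$.
In these bases, each of $\alpha,\beta,\gamma$ is the identity on the
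first $k$ coordinates and zero on the others. The stabilizer in~$G$ of
this standard triple is~$H$. Therefore $\Omega=G/H$.

The projection $\mathcal Y\to\Omega$ is $G$-equivariant. Over the
standard triple, \eqref{eq:corner} says that each $a_q$ is a $k\times k$
matrix padded with zeros, and \eqref{eq:rel} says that these matrices
satisfy the relations of~$\Lambda$. So the fiber is $\Rep_k(\Lambda)$,
and b) follows. Claim~c) holds because $G$ and $H$ are geometrically
connected.
\end{proof}

\begin{corollary}\label{murphy}
Let $n\ge4$, and let $X$ be an affine scheme of finite type
over~$\mathbb Z$. Then there are $W$ and~$\OO$ such that, over every
field~$K$, the scheme $\BH$ has an open and closed subscheme which avoids
the origin and is the product of $X_K$ with a smooth irreducible variety.
In particular, homogeneous border basis schemes can be disconnected over
every field.
\end{corollary}

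\begin{proof}
Apply the theorem with $k=1$ to the coordinate ring~$\Lambda$ of~$X$.
Then $\Rep_1(\Lambda)=X_K$ and $H$ acts trivially, so we obtain
$X_K\times G/H$. The construction of $W$ and~$\OO$ does not involve~$K$.
For the last claim take $X=\Spec(\mathbb Z)$.
\end{proof}

\begin{example}
For $X=\Spec(\mathbb Z[t]/(t^2))$ we get a connected component of~$\BH$
which is nowhere reduced. If $X_K$ is an affine elliptic curve, we get a
smooth connected component in which two general points cannot be joined
by any chain of rational curves.
\end{example}

\section{A Ring with Many Isolated Representations}\label{sec:ring}

In this section $K$ is algebraically closed of characteristic zero. We
begin with a quadratic matrix equation which has many isolated solutions.
Let $d\ge1$, let $k=d+1$, and index rows and columns by $0,\dots,d$. For
an integer valued function $\phi(i)$ we write $[\phi]$ for the diagonal
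matrix with entries $3^{\phi(i)}$. We put
$$
B=[\,i^2-2di\,],\quad D=[\,4d^2(2d+1-2i)\,],\quad D'=[\,-8d^2i\,],\quad
E=\bigl(3^{-(i+l-d)^2}\bigr)_{i,l}.
$$

\begin{lemma}\label{hensel}
The equation $YBY+DYD'=E$ has at least $2^{k^2/6}$ isolated solutions~$Y$
among the $k\times k$ matrices over~$K$.
\end{lemma}

\begin{proof}
We substitute $Y_{ij}=3^{2ij}y_{ij}$ and multiply the entry $(i,l)$ of
the equation by $3^{(i+l-d)^2}$. This gives
$$
\sum_{j=0}^d 3^{(i+j+l-d)^2}\,y_{ij}y_{jl}+3^{\lambda_{il}}\,y_{il}=1,
$$
where $\lambda_{il}=(i+l-d)^2+2il+4d^2(2d+1-2i-2l)$. If $i+l\le d$, then
$\lambda_{il}>0$. If $i+l>d$, then $\lambda_{il}\le d^2+2d^2-4d^2<0$, and
we multiply the equation by $3^{-\lambda_{il}}$. We obtain $k^2$ equations
in $k^2$ unknowns with integer coefficients. Modulo~$3$ they read
$$
y_{ij}y_{jl}=1\quad(i+j+l=d),\qquad\qquad y_{il}=0\quad(i+l>d).
$$

The triples $(i,j,l)$ of non-negative integers with sum~$d$ index both the
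equations of the first kind and the unknowns $y_{ij}$ with $i+j\le d$.
These equations split according to the orbits of the cyclic rotation of
triples. An orbit of length three gives a system $ab=bc=ca=1$ in three
unknowns of its own. It has the solutions $\pm(1,1,1)$, with Jacobian
determinant~$\pm2$. An orbit of length one gives $a^2=1$, with two simple
solutions. There are at least $\frac13\binom{d+2}2\ge k^2/6$ orbits.

So there are at least $2^{k^2/6}$ solutions over $\mathbb F_3$ with
invertible Jacobian matrix. By Hensel's lemma they lift to distinct
solutions over $\mathbb Z_3$ with invertible Jacobian matrix. The system
is defined over~$\mathbb Q$, so its number of isolated solutions is the
same over all algebraically closed fields of characteristic zero.
\end{proof}

The coefficients $B,D,D',E$ depend on~$d$. It remains to define them by
equations which do not.

\begin{proposition}\label{ring}
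There is a finitely presented ring $\Lambda_0$ such that
$\Rep_k(\Lambda_0)$ has at least $2^{k^2/6}$ connected components for
every $k\ge2$.
\end{proposition}

\begin{proof}
We start with generators $e,f,h$ and the relations $ef-fe=h$,
$he-eh=2e$, and $hf-fh=-2f$ of~$\mathfrak{sl}_2$. Their irreducible
representation of dimension~$k$ has a basis $v_0,\dots,v_d$ with
$$
ev_i=v_{i+1},\qquad fv_i=i(d+1-i)v_{i-1},\qquad hv_i=(2i-d)v_i,
$$
where $v_{-1}=v_{d+1}=0$.

Let us call a sequence of matrices $(Z_d)_{d\ge1}$ {\it definable} if it
is obtained from these matrices $e,f,h$ in finitely many steps of the
following kind. One adjoins an unknown matrix~$Y$ and finitely many
non-commutative polynomial equations in~$Y$ and the earlier matrices. The
equations have integer coefficients and are independent of~$d$. Then one
selects an isolated solution~$Y$ for each~$d$. Clearly, sums, products,
rational multiples, and inverses (when they exist) of definable sequences
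are definable. We need three more rules.

\begin{enumerate}
\item[(1)] The coordinate projection $\pi$ onto $Kv_0$ is definable,
since the only solutions of $fY=Ye=0$, $Y^2=Y$ are $0$ and~$\pi$.
Interchanging $e$ and~$f$, we obtain the projection $\pi'$ onto~$Kv_d$.

\item[(2)] If $\Delta$ is definable and diagonal, then the scalar matrix
$\Delta_{dd}\cdot1$ is definable. It is the only solution of $Ye=eY$,
$Yf=fY$, $Y\pi'=\Delta\pi'$.

\item[(3)] Let $Z,Z',\Delta$ be definable, with $\Delta$ diagonal. Then
the matrix~$Y$ given by $Yv_0=Zv_0$ and
$Yv_{i+1}=\Delta_{ii}\,Z'Yv_i$ for $i<d$ is definable. Indeed, the image
of~$f$ is spanned by $v_0,\dots,v_{d-1}$, so $Y$ is the only solution of
$Y\pi=Z\pi$ and $(Ye-Z'Y\Delta)f=0$.
\end{enumerate}

With $Z=1$ and $Z'=e$, rule~(3) turns $[\phi]$ into
$[\phi(0)+\dots+\phi(i-1)]$. Starting from $[1]=3\cdot1$, we get $[i]$,
and from $[2i+1]$ we get~$[i^2]$. Applying (2) and~(3) alternately
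to~$[i]$, we get $[d]$, $[di]$, $[d^2]$, $[d^2i]$, and~$[d^3]$. Hence
$B$, $D$, and $D'$ are definable. With $Z=(1-e)^{-1}$, $Z'=[-2i]$, and
$\Delta=1$, rule~(3) produces the matrix $V=(3^{-2il})_{i,l}$. Thus
$E=[-d^2]\,B^{-1}VB^{-1}$ is definable, too.

Let $\Lambda_0$ be the ring given by all generators and equations used so
far, together with a last generator~$Y$ and the equation of
Lemma~\ref{hensel}. Let $\Phi$ be the closed subset of
$\Rep_k(\Lambda_0)$ on which $e,f,h$ are the matrices displayed above. A
point which is isolated in the fiber over an isolated point is itself
isolated. So induction on the number of steps and Lemma~\ref{hensel} show
that $\Phi$ has at least $2^{k^2/6}$ isolated points.

On $k$-dimensional representations of $\mathfrak{sl}_2$, the
characteristic polynomial of~$h$ takes finitely many values and determines
the isomorphism class. Therefore the locus in $\Rep_k(\Lambda_0)$ where
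$e,f,h$ act irreducibly is open and closed. By Schur's lemma, its
underlying variety is $\PGL_k\times\Phi$. Each isolated point of~$\Phi$
thus gives a connected component of $\Rep_k(\Lambda_0)$.
\end{proof}

\section{The Number of Connected Components}\label{sec:count}

\begin{theorem}{\bf (The B\'ezout Bound Has the Right Order)}
\label{main}\\
Let $K$ be algebraically closed of characteristic zero, and let $n\ge4$.
There are a row~$W$ of positive integers and a constant $c>0$ with the
following property. Let $\kappa(s)$ be the largest number of connected
components of~$\BH$, where $\OO$ ranges over the order ideals of degree at
most~$s$. Then, for all sufficiently large~$s$, we have
$$
2^{\,c\,s^{2n-2}}\ \le\ \kappa(s)\ \le\ 2^{\,n(s+1)^{2n-2}}.
$$
The same bounds hold for the largest number of irreducible components.
\end{theorem}

\begin{proof}
Let $W$ and $C$ be given by Theorem~\ref{universal} for the
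ring~$\Lambda_0$ of Proposition~\ref{ring}, and let
$k=\lfloor(s/C)^{n-1}\rfloor$. For large~$s$ we obtain an order ideal of
degree at most~$s$ such that $\BH$ has at least $2^{k^2/6}$ connected
components. There are at least as many irreducible components as
connected ones, and Proposition~\ref{upper} gives the upper bound.
\end{proof}

Finally, we express the lower bound in terms of the length and draw a
consequence for the full border basis scheme.

\begin{corollary}\label{betti}
Let $K=\mathbb C$ and $n\ge4$, and let $W$ be as in the theorem. There are
a constant $c'>0$ and order ideals~$\OO$ of arbitrarily large
cardinality~$\mu$ for which each of the following numbers is at least
$\exp(c'\mu^{2-2/n})$:
\begin{enumerate}
\item[a)] the number of connected components of~$\BH$;
\item[b)] the number of irreducible components of the $W$-graded Hilbert
scheme with the Hilbert function of $P/\BT_\OO$;
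\item[c)] the total Betti number
$\sum_i\dim H^i(\BO(\mathbb C),\mathbb Q)$.
\end{enumerate}
\end{corollary}

\begin{proof}
An order ideal of degree at most~$s$ has $\mu\le(s+1)^n$. The order
ideals provided by the theorem have unbounded cardinality, because their
numbers of components are unbounded. This gives~a). Claim~b) follows since
$\BH$ is open in the graded Hilbert scheme.

To prove~c), we let the circle group act on $\BO(\mathbb C)$ by scaling
$c_{ij}$ with weight $\deg_W(b_j)-\deg_W(t_i)$. The fixed locus is
$\BH(\mathbb C)$. For a circle action with finitely many orbit types on a
space such as a complex affine variety, the total rational Betti number
of the fixed locus is at most that of the space (see~\cite{Br}, Ch.~III,
Sect.~10). Hence c) follows from~a).
\end{proof}

\end{document}
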